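\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Del}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\B}[2]{\mathcal{C}_{#1}^{#2}}
\newcommand{\BB}[2]{\widehat{\mathcal{C}}_{#1}^{#2}}

\begin{document}

\title{Relative Tur\'an Numbers and the Hypergraph Girth Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k=\lfloor \ell/2\rfloor$. Spiro and Verstra\"ete proved that if there are $n$-vertex $r$-graphs of girth more than $\ell$ with $n^{1+1/k-o(1)}$ edges, then every $r$-graph $H$ of maximum degree $\Del$ has a subgraph with
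\[\Del^{-1+\frac{1}{(r-1)k}-o(1)}\,e(H)\]
edges in which all Berge cycles of length at most $\ell$ are sunflowers. We prove an unconditional form of this theorem that loses only a constant factor. We also prove a converse: for $\ell>r$, their conclusion is equivalent to their hypothesis. For $\ell=3$ we show that the $o(1)$ term can be removed if and only if $r\le 4$; the case $r=3$ disproves a conjecture of Nie, Spiro and Verstra\"ete. For Berge $4$-cycles and $5$-cycles in $3$-graphs we obtain the exact order $\Del^{-3/4}$.
\end{abstract}

\section{Introduction}
Given an $r$-uniform hypergraph (an \emph{$r$-graph}) $H$, called the \emph{host}, and a family $\mathcal F$ of $r$-graphs, the \emph{relative Tur\'an number} $\ex(H,\mathcal F)$ is the size of a largest subgraph of $H$ containing no member of $\mathcal F$. The complete host $K_n^r$ gives the classical Tur\'an number $\ex(n,\mathcal F)$. For graphs, Foucaud, Krivelevich and Perarnau~\cite{FKP} and Perarnau and Reed~\cite{PR} studied how small $\ex(H,\mathcal F)$ can be when the maximum degree of $H$ is given. Accordingly, we write
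\[\rho(\Del,\mathcal F)=\inf\left\{\frac{\ex(H,\mathcal F)}{e(H)}: H\text{ is a nonempty $r$-graph of maximum degree at most }\Del\right\}.\]

For $q\ge2$, a \emph{Berge $q$-cycle} consists of distinct edges $f_1,\dots,f_q$ for which there are distinct \emph{core vertices} $v_1,\dots,v_q$ with $v_i,v_{i+1}\in f_i$, indices taken modulo $q$. Let $\B{q}{r}$ be the family of $r$-uniform Berge $q$-cycles, and let $\B{[\ell]}{r}=\B{2}{r}\cup\dots\cup\B{\ell}{r}$. A $\B{[\ell]}{r}$-free $r$-graph has \emph{girth more than $\ell$}. A hypergraph is a \emph{sunflower} if all pairs of its edges have the same intersection. Since the host may itself be a large sunflower, one forbids only the family $\BB{[\ell]}{r}$ of members of $\B{[\ell]}{r}$ that are not sunflowers.

Throughout the paper,
\[k=\lfloor\ell/2\rfloor,\qquad \ep_r(n)=\frac{\ex(n,\B{[\ell]}{r})}{n^{1+1/k}}.\]
Shrinking edges shows that $\ep_r(n)\le \ep_{j}(n)$ for $2\le j\le r$, and $\ep_2(n)=O(1)$ by the Moore bound. Spiro and Verstra\"ete~\cite{SVG} conjectured that
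\begin{equation}\label{eq:girth}
\ep_r(n)\ge n^{-o(1)}.\tag{$*$}
\end{equation}
This holds for $\ell=3$ by work of Ruzsa and Szemer\'edi~\cite{RS} and Erd\H{o}s, Frankl and R\"odl~\cite{EFR}. For $\ell=4$, Lazebnik and Verstra\"ete~\cite{LV} proved $\ep_3(n)=\Theta(1)$; see \cite{SV,TV} for larger $r$. On the other hand, $\ep_3(n)\to0$ when $\ell=3$~\cite{RS}, and also when $\ell=5$ by a theorem of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ}.

The main theorem of Spiro and Verstra\"ete in \cite{SV} states that if \eqref{eq:girth} holds for $\ell,r\ge3$, then
\begin{equation}\label{eq:SV}
\rho(\Del,\BB{[\ell]}{r})\ge \Del^{-1+\frac{1}{(r-1)k}-o(1)}.
\end{equation}
Cliques show that the exponent cannot be increased. This leaves two questions: is the $o(1)$ term needed, and is the hypothesis needed? Our first result has no hypothesis and loses only a constant factor.

\begin{thm}\label{thm:lower}
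For all $\ell,r\ge3$ there is $c>0$ such that, with $t=\lceil\Del^{1/(r-1)}\rceil$,
\[\rho(\Del,\BB{[\ell]}{r})\ge c\,\ep_r(t)\,\Del^{-1+\frac1{(r-1)k}}.\]
\end{thm}

One might expect the factor $\ep_r(t)$ to be an artifact of the proof. Indeed, $\ex(n,\BB{[\ell]}{r})$ has the order of the \emph{graph} Tur\'an number $\ex(n,\B{[\ell]}{2})$ (Lemma~\ref{lem:clique}), so for complete hosts no dense hypergraphs of large girth are required. Our main result shows that for general hosts they are. For $\ell\ge4$ put
\[s=r-\left\lfloor\frac{r-2}{\lambda}\right\rfloor,\qquad\text{where }\ \lambda=\ell-1-\frac{\ell-2}{k},\]
and for $\ell=3$ put $s=3$. When $\ell\ge4$ we have $\lambda\ge2$ and $\lambda>\ell-3$. Hence $s\ge\lceil r/2\rceil+1\ge3$, and $s=r$ whenever $r<\ell$.

\begin{thm}\label{thm:upper}
Let $\ell,r\ge3$, with $\ell\ge4$ or $r\ge5$. There are $c,C>0$ such that for all large $\Del$, with $t=\lceil\Del^{1/(r-1)}\rceil$,
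\[\rho(\Del,\BB{[\ell]}{r})\le C\,\ep_s(t)^c\,\Del^{-1+\frac1{(r-1)k}}.\]
\end{thm}

The two theorems immediately give the following.

\begin{cor}\label{cor:equiv}
If $3\le r<\ell$, then \eqref{eq:SV} holds if and only if \eqref{eq:girth} holds, and
\[\rho(\Del,\BB{[\ell]}{r})=\Theta\big(\Del^{-1+\frac1{(r-1)k}}\big)\quad\text{if and only if}\quad \ex(n,\B{[\ell]}{r})=\Theta(n^{1+1/k}).\]
For each $\ell\ge4$, the bound \eqref{eq:SV} holds for all $r\ge3$ if and only if \eqref{eq:girth} holds for all $r\ge3$.
\end{cor}

For short cycles we can decide whether the $o(1)$ term is needed.

\begin{thm}\label{thm:short}~
\begin{itemize}
\item[$(1)$] We have $\rho(\Del,\BB{[3]}{r})=\Theta(\Del^{-1+\frac1{r-1}})$ for $r\in\{3,4\}$, and $\rho(\Del,\BB{[3]}{r})=o(\Del^{-1+\frac1{r-1}})$ for $r\ge5$.
\item[$(2)$] If $\mathcal F$ is any of $\BB{[4]}{3}$, $\B43$, $\B53$, then $\rho(\Del,\mathcal F)=\Theta(\Del^{-3/4})$.
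\item[$(3)$] For every $r\ge3$ we have $\rho(\Del,\BB{[5]}{r})=o(\Del^{-1+\frac{1}{2(r-1)}})$.
\end{itemize}
\end{thm}

Parts (1) and (2) sharpen the bounds $\Del^{-1/2-o(1)}$ for $\B33=\BB{[3]}{3}$ and $\Del^{-3/4-o(1)}$ for $\B43$ and $\B53$ from \cite{SV}. Nie, Spiro and Verstra\"ete~\cite[Conjecture 1.4]{NSV} conjectured that there are $3$-graphs $H$ of maximum degree $\Del$ in which every subgraph with no loose triangle has $o(\Del^{-1/2})e(H)$ edges. Loose triangles are Berge triangles, so (1) disproves this. In the cases with an $o(\cdot)$ bound, cliques attain the corresponding $\Theta(\cdot)$ bound, so they are not the worst hosts even up to a constant factor.

Our method also gives an explicit bound for all $\ell$ and $r$ which uses only graphs of large girth.

\begin{prop}\label{prop:explicit}
Let $\ell,r\ge3$, and suppose $\ex(n,\B{[\ell]}{2})=\Omega(n^{1+\alpha})$ with $\alpha>0$. Then
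\[\rho(\Del,\BB{[\ell]}{r})=\Omega\Big(\Del^{-1+\frac{1}{(r-2)(\ell-1)+1/\alpha}}\Big).\]
\end{prop}

One may take $\alpha=1/k$ for $k\in\{1,2,3,5\}$ (see \cite{FS}), and $\alpha=2/(3k-2)$ for all $k\ge2$ by Lazebnik, Ustimenko and Woldar~\cite{LUW}.

\subsection{Organization and Notation}
The lower bounds follow the plan of \cite{SV}: hosts with small codegrees are handled by random homomorphisms (Section~\ref{sec:small}), and sets of large codegree are thinned to a matching and contracted (Section~\ref{sec:large}). We avoid logarithmic losses by sampling each such set with probability proportional to its degree. The lower bounds are completed in Section~\ref{sec:lower}.

The host for Theorem~\ref{thm:upper} is random. Every $\BB{[\ell]}{r}$-free $r$-graph has a large subgraph which either projects onto an $s$-graph of large girth or has many pairs of large codegree. We show that there are too few $r$-graphs of the second kind for a large one to appear in the host. Section~\ref{sec:containers} contains the container lemmas needed for this count, and Section~\ref{sec:upper} the proof. We close with some problems in Section~\ref{sec:concluding}.

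Unless stated otherwise, constants depend only on $r$ and $\ell$, and $\Del$ is large. We write $d_H(S)$ for the number of edges containing $S$. Every $r$-graph $H$ has an $r$-partite subgraph with at least $r^{-r}e(H)$ edges~\cite{EK}. The parts of an $r$-partite $r$-graph are $V_1,\dots,V_r$. For an edge $e$, we write $e_a$ for its vertex in $V_a$, and $e_I=\{e_a:a\in I\}$. The \emph{shadow} $\partial G$ is the graph of pairs covered by edges of $G$, and $G_{aa'}$ is its subgraph induced on $V_a\cup V_{a'}$. An $N$-set has at most $(3N/x)^x$ subsets of size at most $x$, for $0<x\le N$.

We use two simple observations repeatedly. First, if a Berge cycle is a sunflower, then each of its edges contains all of its core vertices. Second, if $G$ has girth more than $\ell$, then a closed walk of length at most $2\ell$ in the vertex--edge incidence graph of $G$ traces out a tree. In particular, a node visited exactly once by such a walk is entered from and left to the same node.

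\section{Hosts with Small Codegrees}\label{sec:small}
A $j$-partite $j$-graph $H$ is \emph{$(A,t)$-bounded} if $d_H(S)\le At^{j-|S|}$ whenever $1\le|S|<j$. The next lemma is a partite form of \cite[Proposition 2.1]{SV}, which builds on \cite{FKP,PR}. We will also apply it with templates $J$ that are far from having large girth.

\begin{lem}\label{lem:hom}
Let $H$ be an $(A,t)$-bounded $j$-partite $j$-graph with $A,t\ge1$, let $T\ge2^{j+1}At$ be an integer, and let $J\sub[T]^j$. There are a coloring $\chi:V(H)\to[T]$ and a subgraph $G\sub H$ with $e(G)\ge\frac12|J|T^{-j}e(H)$ such that
\begin{itemize}
\item[$(1)$] $\chi(e):=(\chi(e_1),\dots,\chi(e_j))\in J$ for every edge $e$ of $G$, and
\item[$(2)$] $\chi(e)\ne\chi(f)$ for distinct intersecting edges $e,f$ of $G$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $\chi$ uniformly at random. Keep $e$ if $\chi(e)\in J$ and no other edge $f$ of $H$ meeting $e$ has $\chi(f)=\chi(e)$. Given $\chi(e)$, the expected number of such $f$ is at most
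\[\sum_{\emptyset\ne S\subsetneq e}At^{j-|S|}\,T^{-(j-|S|)}\le 2^jAt/T\le\tfrac12.\]
So each edge is kept with probability at least $\frac12|J|T^{-j}$.
\end{proof}

\begin{lem}\label{lem:girth}
Let $2\le j\le r$ and $A\ge1$. There is $c>0$ such that for every positive integer $t$, every $(A,t)$-bounded $j$-partite $j$-graph $H$ has a subgraph of girth more than $\ell$ with at least $c\,\ex(t,\B{[\ell]}{r})\,t^{-j}e(H)$ edges.
\end{lem}
\begin{proof}
Take an extremal $\B{[\ell]}{r}$-free $r$-graph on $[t]$, pass to a largest $r$-partite subgraph, and project onto the first $j$ parts. This gives $J\sub[t]^j$ with $|J|\ge r^{-r}\ex(t,\B{[\ell]}{r})$ which has girth more than $\ell$ as a $j$-partite $j$-graph. Apply Lemma~\ref{lem:hom} with $T=\lceil2^{j+1}At\rceil$.

A Berge cycle of length at most $\ell$ in $G$ maps to a closed walk of length at most $2\ell$ in the incidence graph of $J$. Consecutive core vertices lie in different parts, and consecutive edges have different images by (2). Thus the walk never backtracks, which is impossible in a tree.
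\end{proof}

\section{Hosts with Large Codegrees}\label{sec:large}
Let $H$ be an $r$-partite $r$-graph, and let $B_1,\dots,B_j$ be a partition of $[r]$ with $j\ge2$. A $j$-partite $j$-graph $H'$ is a \emph{contraction} of $H$ with \emph{blocks} $B_1,\dots,B_j$ if there are pairwise disjoint sets $X_v$, $v\in V(H')$, such that
\begin{itemize}
\item for $v$ in the $i$th part, $X_v$ consists of one vertex from each $V_a$ with $a\in B_i$, and
\item for each edge $f$ of $H'$, its \emph{lift} $\bigcup_{v\in f}X_v$ is an edge of $H$.
\end{itemize}
Subgraphs of $H$ are contractions, and a contraction of a contraction is a contraction.

\begin{lem}\label{lem:lift}
If a contraction $H'$ has girth more than $\ell$, then the lifts of its edges form a $\BB{[\ell]}{r}$-free $r$-graph.
\end{lem}
\begin{proof}
A Berge cycle of length at most $\ell$ among the lifts projects to a closed walk in the incidence graph of $H'$ that visits each of its hyperedges exactly once. Hence all the core vertices lie in a single set $X_v$. Two edges of $H'$ through $v$ meet only in $v$, so the edges of the cycle pairwise intersect in exactly $X_v$.
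\end{proof}

\begin{lem}\label{lem:contract}
Let $H$ be an $r$-partite $r$-graph of maximum degree at most $\Del$, let $I\sub[r]$ with $2\le|I|<r$, and let $D\ge1$. Let $H_0$ consist of the edges $e$ with $d_H(e_I)\ge D$. Then $H$ has an $(r-|I|+1)$-uniform contraction with maximum degree at most $9D$ and at least $\frac{D}{8r\Del}e(H_0)$ edges.
\end{lem}
\begin{proof}
\emph{Select} each set $S\in\{e_I:e\in H_0\}$ with probability $d_H(S)/(4r\Del)$, and \emph{mark} each $e\in H_0$ with probability $D/d_H(e_I)$, all independently. Call $e$ \emph{active} if it is marked and $e_I$ is selected. Every edge of $H_0$ is active with the same probability $D/(4r\Del)$.

Fix $e\in H_0$, put $S=e_I$, and condition on $e$ being active. The sets $f_I$ through a given vertex have total degree at most $\Del$. So the expected number of other selected sets meeting $S$ is at most $|I|/(4r)\le1/4$. The expected number of other active edges meeting $e$ is at most
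\[d_H(S)\cdot\frac{D}{d_H(S)}+r\Del\cdot\frac{D}{4r\Del}\le2D,\]
where the first term counts edges $f$ with $f_I=S$ and the second counts the rest.

Keep $e$ if it is active, no other selected set meets $e_I$, and fewer than $8D$ other active edges meet $e$. By Markov's inequality, each edge of $H_0$ is kept with probability at least $D/(8r\Del)$. The kept edges have maximum degree at most $9D$, and their sets $e_I$ are pairwise equal or disjoint. Contract each of these sets to a vertex.
\end{proof}

\begin{prop}\label{prop:reduce}
For $r\ge2$ and $A\ge1$ there are $A'\ge1$ and $c>0$ with the following property. If $t\ge1$ and $H$ is an $r$-partite $r$-graph of maximum degree at most $At^{r-1}$, then for some $2\le j\le r$ it has an $(A',t)$-bounded $j$-uniform contraction $H^*$ with $e(H^*)\ge ct^{j-r}e(H)$.
\end{prop}
\begin{proof}
We use induction on $r$; for $r=2$ take $H^*=H$. For $2\le|I|<r$, call $e$ \emph{$I$-heavy} if $d_H(e_I)\ge t^{r-|I|}$. If at least half of the edges are $I$-heavy for no $I$, then these edges form a suitable $H^*$ with $j=r$.

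Otherwise, for some $I$, at least $2^{-r-1}e(H)$ edges are $I$-heavy. Put $r'=r-|I|+1$ and apply Lemma~\ref{lem:contract} with $D=t^{r'-1}$. This gives an $r'$-uniform contraction with maximum degree at most $9t^{r'-1}$ and $\Omega(t^{r'-r})e(H)$ edges, to which the inductive hypothesis applies.
\end{proof}

\section{Proofs of the Lower Bounds}\label{sec:lower}
In this section we may assume that the host $H$ is $r$-partite. In the first two proofs, $t=\lceil\Del^{1/(r-1)}\rceil$, and $H^*$ is the $j$-uniform contraction given by Proposition~\ref{prop:reduce}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:girth}, $H^*$ has a subgraph of girth more than $\ell$ with
\[\Omega\big(\ex(t,\B{[\ell]}{r})\,t^{-j}\cdot t^{j-r}\big)e(H)=\Omega\big(\ep_r(t)\,\Del^{-1+\frac{1}{(r-1)k}}\big)e(H)\]
edges. Its lift is $\BB{[\ell]}{r}$-free by Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:short}]
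No Berge cycle of length at least $4$ in a $3$-graph is a sunflower. So the bounds for $\BB{[4]}{3}$ and $\B43$ follow from Theorem~\ref{thm:lower} and \cite{LV}.

\emph{Triangles, $r\in\{3,4\}$.} If $j=2$, then $H^*$ is a bipartite graph with $\Omega(t^{2-r})e(H)$ edges, and its lift is $\BB{[3]}{r}$-free. Suppose $j\ge3$. Then the blocks can be split into two groups, each covering at most two elements of $[r]$. This splits the vertices of $H$ into two \emph{sides}, each a union of at most two parts.

Apply Lemma~\ref{lem:hom} to $H^*$ with $T=\Theta(t)$, where $J$ consists of the $T^2$ tuples that are constant on each group. Let $G$ be the lift of the resulting subgraph, and give the vertices of $X_v$ the color $\chi(v)$. Then $e(G)=\Omega(t^{2-r})e(H)$, and $G$ has two properties.
\begin{itemize}
\item[(a)] Two vertices on the same side that lie in a common edge have the same color.
\item[(b)] Suppose $u,v$ are on one side, $w$ is on the other, and $\{u,w\}$ and $\{v,w\}$ are contained in two distinct edges. Then $\chi(u)\ne\chi(v)$.
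\end{itemize}
Here (b) holds because otherwise two intersecting edges would receive the same tuple. The core vertices of a Berge triangle lie in three different parts, so two are on one side and the third is on the other. This contradicts (a) and (b).

\emph{Pentagons, $r=3$.} If $j=2$, then Lemma~\ref{lem:girth} and the bound $\ex(t,\B{[5]}{2})=\Omega(t^{3/2})$ give a subgraph of $H^*$ of girth more than $5$ with $\Omega(t^{-3/2})e(H)$ edges. Its lift is $\B53$-free.

If $j=3$, let $J_0\sub[T]\times[T]$ be a $C_4$-free bipartite graph with $\Omega(T^{3/2})$ edges, and apply Lemma~\ref{lem:hom} with $J=\{(x,x,y):(x,y)\in J_0\}$. The resulting $G$ has $\Omega(t^{-3/2})e(H)$ edges and satisfies (a) and (b) for the sides $V_1\cup V_2$ and $V_3$. Consider the core of a Berge $5$-cycle in $G$. It has one or two vertices in $V_3$, since $G_{12}$ is bipartite and no two consecutive core vertices lie in $V_3$.

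If the core is $y,x_1,x_2,x_3,x_4$ with only $y\in V_3$, then $\chi(x_1)=\chi(x_4)$ by (a), contradicting (b). If it is $y,x_1,y',x_2,x_3$ with $y,y'\in V_3$, then $\chi(x_2)=\chi(x_3)$ by (a), while $\chi(x_1)\ne\chi(x_3)$ and $\chi(y)\ne\chi(y')$ by (b). These colors form a $C_4$ in $J_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
For large $d$, put $\Del_j=d^{(j-2)(\ell-1)+1/\alpha}$. We show by induction on $j\ge2$ that every $j$-partite $j$-graph $H$ of maximum degree $O(\Del_j)$ has a contraction of girth more than $\ell$ with $\Omega(d/\Del_j)e(H)$ edges. The result then follows from Lemma~\ref{lem:lift}. For $j=2$, use Lemma~\ref{lem:girth} with $t=\lceil\Del_2\rceil$.

Let $j\ge3$. If at least half of the edges contain a pair of degree at least $\Del_{j-1}$, apply Lemma~\ref{lem:contract} with $D=\Del_{j-1}$ and the most popular pair $I$, and then use induction.

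Otherwise, after discarding at most half of the edges, all pairs have degree less than $\Del_{j-1}$. Each edge then lies in $O(\Del_j^{q-2}\Del_{j-1})$ Berge $q$-cycles, since the last edge of a cycle must contain two vertices chosen earlier. Keep each edge independently with probability $cd/\Del_j$, where $c$ is a small constant. Given that an edge is kept, the expected number of kept Berge cycles of length at most $\ell$ through it is
\[\sum_{q=2}^{\ell}O\big((cd)^{q-1}\Del_{j-1}/\Del_j\big)=O(c)\le\tfrac12.\]
Deleting all edges in such cycles leaves $\Omega(d/\Del_j)e(H)$ edges in expectation.
\end{proof}

\section{Containers}\label{sec:containers}
We use two known results. The first is due to Morris and Saxton.

\begin{thm}[{\cite[Theorem 5.1]{MS}}]\label{thm:MS}
For each $k\ge2$ there is $C$ such that the following holds for all sufficiently large integers $n,K$ with $K\le n^{(k-1)^2/(k(2k-1))}/(\log n)^{k-1}$. There is a family of at most $\exp(CK^{-1/(k-1)}n^{1+1/k}\log K)$ graphs on $[n]$, each with at most $Kn^{1+1/k}$ edges, such that every $C_{2k}$-free graph on $[n]$ is contained in one of them.
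\end{thm}

The second is the container lemma of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}, in the form given by Nenadov and Pham.

\begin{lem}[{\cite[Lemma 2.1]{NP}}]\label{lem:NP}
For all $\ell$ and $K$ there is $\delta>0$ such that the following holds. Let $0<p\le1$, and let $\nu$ be a probability measure on the $\ell$-subsets of an $N$-set $\Omega$ such that
\[\nu(\{E:S\sub E\})\le Kp^{|S|-1}/N\quad\text{for all nonempty }S\sub\Omega.\]
If $I\sub\Omega$ contains no set in the support of $\nu$, then $I\sub F\cup C(F)$ for some $F\sub I$ with $|F|\le\ell pN$, where $C(F)$ depends only on $F$ and $|C(F)|\le(1-\delta)N$.
\end{lem}

\subsection{Containers with few triangles}
A fan of $\ell-2$ triangles around a vertex contains a $C_\ell$. We use this to refine containers for $C_\ell$-free graphs.

\begin{lem}\label{lem:fan}
Let $\ell\ge4$ and $\gamma=\frac{\ell-2}{\ell-1}$. Let $\sigma$ be sufficiently large in terms of $\ell$, and let $\Gamma$ be a graph with at most $L$ edges. There is a family of $\exp(O(L\sigma^{-\gamma}\log\sigma))$ subgraphs of $\Gamma$ such that
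\begin{itemize}
\item[$(1)$] every $C_\ell$-free subgraph of $\Gamma$ is contained in a member of the family, and
\item[$(2)$] every subgraph $X$ of a member has at most $\sigma e(X)$ triangles.
\end{itemize}
\end{lem}
\begin{proof}
Let $D$ be the largest integer for which some nonempty subgraph of $\Gamma$ has each of its edges in at least $D$ of its triangles. Deleting edges one at a time shows that every $X\sub\Gamma$ has at most $De(X)$ triangles. So if $D\le\sigma$, the family $\{\Gamma\}$ works.

Suppose $D>\sigma$, and let $X$ attain $D$. For an edge $f$ of $X$, let $w(f)\ge D$ be the number of triangles of $X$ containing it. Let $\Omega$ be the set of pairs $(f,\tau)$ with $\tau$ a triangle of $X$ and $f$ an edge of $\tau$. Call $(f,\tau)$ a \emph{clone} of $f$, and put $N=|\Omega|$.

Choose $(y,u_1,u_2)$ uniformly among the $2N$ ordered triangles of $X$. For $i=2,\dots,\ell-2$, choose $u_{i+1}$ uniformly among the common neighbors of $y$ and $u_i$ in $X$. Each $(y,u_i,u_{i+1})$ is then a uniform ordered triangle. Each possible sequence has probability $(2N)^{-1}\prod_{i=2}^{\ell-2}w(yu_i)^{-1}$, so the law is invariant under reversing $u_1,\dots,u_{\ell-1}$. With probability at least $1-\ell^2/D\ge1/2$, the vertices are distinct and $yu_1\cdots u_{\ell-1}$ is an $\ell$-cycle. Condition on this event, and choose a uniform clone of each edge of the cycle, independently. Let $\nu$ be the law of the resulting $\ell$-subset of $\Omega$.

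We check the hypothesis of Lemma~\ref{lem:NP} with $p=D^{-1-\gamma}$. We may assume that $S$ consists of clones of $i\le\ell$ distinct edges. There are $O(1)$ ways to assign positions and directions on the cycle to these edges. Fix one; it prescribes at least $\min\{i+1,\ell\}$ vertices of the cycle. If one of the edges is placed at $y$, we may assume by symmetry that its position is $yu_1$, and we call it $f$. Otherwise let $f$ be the edge placed first along the path $u_1\cdots u_{\ell-1}$.

Before conditioning, $f$ appears as prescribed with probability $w(f)/(2N)$. The other prescribed vertices are chosen later, and each takes its prescribed value with conditional probability at most $1/D$. The clones in $S$ are then chosen with probability at most $w(f)^{-1}D^{-(i-1)}$. Hence
\[\nu(\{E:S\sub E\})=O(N^{-1})\,D^{-(i-1)-\min\{i-1,\ell-2\}}=O(p^{i-1}/N).\]

If $R\sub\Gamma$ is $C_\ell$-free, then the clones of its edges contain no set in the support of $\nu$. Put $\phi(x)=x^{-1-\gamma}\log x$. Lemma~\ref{lem:NP} gives $\exp(O(N\phi(D)))$ sets $Y\sub\Omega$, each of size at most $(1-\delta+\ell p)N\le(1-\delta/2)N$, such that for every such $R$ one of them contains all these clones. Obtain $\Gamma_Y$ from $\Gamma$ by deleting every edge that has a clone outside $Y$. Every $C_\ell$-free subgraph of $\Gamma$ lies in some $\Gamma_Y$, and each $\Gamma_Y$ has at least $\delta N/6$ fewer triangles than $\Gamma$.

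Now repeat the construction in each $\Gamma_Y$. To count the final graphs, put
\[\Psi(z)=\sum_{i=1}^{z}\phi\big(\max\{\sigma,i/L\}\big).\]
Let $z$ and $z_Y$ be the numbers of triangles in $\Gamma$ and $\Gamma_Y$. Since $z\le DL$ and $\phi$ is decreasing on $[\sigma,\infty)$, we have $\Psi(z)-\Psi(z_Y)\ge\delta N\phi(D)/6$. By induction on $z$, there are at most $\exp(C\Psi(z))$ final graphs for a suitable $C=C(\ell)$. Finally,
\[\Psi(z)\le L\sigma\phi(\sigma)+L\int_\sigma^\infty\phi(x)\,dx=O(L\sigma^{-\gamma}\log\sigma).\qedhere\]
\end{proof}

\subsection{Separated matchings}
A matching in a graph $Q$ is \emph{separated} if no two of its edges are joined by a path of length at most $k$ in $Q$. The next proof is a fingerprint argument in the style of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{lem:match}
Let $Q$ be an $N$-vertex graph of girth more than $2k$, and let $K\ge1$. One can assign to each $F\sub V(Q)$ an oriented subgraph $\vec Q(F)$ of $Q$, with all out-degrees at most $K^{1/k}+1$, so that every separated matching is contained in $\vec Q(F)$ for some $F$ with $|F|\le2N/K$.
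\end{lem}
\begin{proof}
Let $N_k(x)$ be the ball of radius $k$ around $x$, and put
\[Z(F)=\bigcup_{x\in F}N_k(x),\qquad U(F)=\{x\notin Z(F):|N_k(x)\setminus Z(F)|\le K\}.\]
If $Q[U(F)]$ has a subgraph of minimum degree $d\ge2$, then by the girth condition a ball of radius $k$ in that subgraph has at least $(d-1)^k$ vertices. Hence $d\le K^{1/k}+1$. So $Q[U(F)]$ is $(K^{1/k}+1)$-degenerate, and has an orientation with the required out-degrees. Let $\vec Q(F)$ be such an orientation, together with any orientation of $Q[F]$ if the edges of $Q[F]$ form a matching. Note that $F$ and $U(F)$ are disjoint.

Given a separated matching $M$, start with $F=\emptyset$. While some edge of $M$ has an endpoint $x$ with $|N_k(x)\setminus Z(F)|>K$, add both endpoints to $F$. There are at most $N/K$ steps. Since $M$ is separated, the edges of $Q[F]$ are exactly the edges that were added, and all other edges of $M$ avoid $Z(F)$. By the stopping rule, those other edges lie in $Q[U(F)]$.
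\end{proof}

\section{Proofs of the Upper Bounds}\label{sec:upper}
\subsection{The structure of $\BB{[\ell]}{r}$-free hypergraphs}

\begin{lem}\label{lem:structure}
Let $\ell,r\ge3$, and let $G$ be an $r$-partite $\BB{[\ell]}{r}$-free $r$-graph.
\begin{itemize}
\item[$(1)$] Every induced cycle of length at most $\ell$ in $\partial G$ is a triangle contained in an edge of $G$. In particular, each $G_{aa'}$ has girth more than $\ell$.
\item[$(2)$] If $u,v,w$ are distinct vertices of an edge and $d_G(u,v),d_G(u,w)\ge2$, then every edge containing two of $u,v,w$ contains all three.
\end{itemize}
\end{lem}
\begin{proof}
For (1), if some edge of $G$ contains three vertices of the induced cycle, we are done. Otherwise the consecutive pairs of the cycle are covered by distinct edges, and these form a Berge cycle that is not a sunflower.

For (2), let $e$ contain $u,v,w$, and let $f\ne e$ contain $u,v$. Choose $g\ne e$ containing $u,w$. Either $g=f$, or $e,f,g$ form a Berge triangle with core $u,v,w$, which must be a sunflower. In both cases $w\in f$. By symmetry, every edge containing $u,w$ contains $v$. It follows that $d_G(v,w)\ge2$, and the same argument shows that every edge containing $v,w$ contains $u$.
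\end{proof}

This already settles the case of complete hosts. The construction below is the vertex duplication used in \cite{BG,GL}.

\begin{lem}\label{lem:clique}
For $\ell,r\ge3$ we have $\ex(n,\BB{[\ell]}{r})=\Theta(\ex(n,\B{[\ell]}{2}))$. In particular, cliques give $\rho(\Del,\BB{[\ell]}{r})=O(\Del^{-1+\frac{1}{(r-1)k}})$.
\end{lem}
\begin{proof}
Let $G$ be $r$-partite and $\BB{[\ell]}{r}$-free. By Lemma~\ref{lem:structure}(2), every edge of $G$ contains a pair of degree one. So $e(G)\le e(\partial G)\le\binom r2\ex(n,\B{[\ell]}{2})$ by Lemma~\ref{lem:structure}(1).

Conversely, by averaging there is a bipartite graph of girth more than $\ell$ with $\lfloor n/r\rfloor$ vertices and $\Omega(\ex(n,\B{[\ell]}{2}))$ edges. Replace each vertex on one side by $r-1$ vertices, and apply Lemma~\ref{lem:lift}.
\end{proof}

Let $\pi$ be a partition of $[r]$ into at least two blocks, and let $\beta\ge3$. An $r$-partite $\BB{[\ell]}{r}$-free $r$-graph $G$ is \emph{$(\pi,\beta)$-homogeneous} if the following hold.
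\begin{itemize}
\item[(H1)] If $a,a'$ lie in different blocks, then each edge of $G_{aa'}$ lies in exactly one edge of $G$.
\item[(H2)] If $a\ne a'$ lie in the same block, then $e(G_{aa'})\le e(G)/\beta$.
\item[(H3)] Two edges that agree in two coordinates of a block agree in all its coordinates.
\end{itemize}

\begin{lem}\label{lem:homogeneous}
For every $\beta\ge3$ there is $0<c_0=c_0(r,\beta)\le1$ such that every nonempty $r$-partite $\BB{[\ell]}{r}$-free $r$-graph $G$ has, for some $\pi$, a $(\pi,\beta)$-homogeneous subgraph with at least $c_0e(G)$ edges.
\end{lem}
\begin{proof}
Put $R=\binom r2$ and $\Lambda=\beta R(R+1)r^r$. For each edge $e$, choose $1\le i\le R+1$ such that no pair in $e$ has degree in $[\Lambda^i,\Lambda^{i+1})$. Say that $a\sim a'$ if $a=a'$ or $d_G(e_a,e_{a'})\ge\Lambda^{i+1}$. By Lemma~\ref{lem:structure}(2), this is an equivalence relation on $[r]$. At least $e(G)/((R+1)r^r)$ edges give the same $i$ and the same partition $\pi$.

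In these edges, pairs from different blocks have degree less than $\Lambda^i$. So we can greedily choose among them a subgraph $G'$ satisfying (H1) with
\[e(G')\ge\frac{e(G)}{R(R+1)r^r\Lambda^i}=\frac{\beta e(G)}{\Lambda^{i+1}}.\]
For $a\ne a'$ in the same block, $e(G'_{aa'})\le e(G)/\Lambda^{i+1}$, which gives (H2). Lemma~\ref{lem:structure}(2) gives (H3). If $\pi$ had only one block, then (H3) would give $e(G'_{12})=e(G')$, contradicting (H2).
\end{proof}

\begin{lem}\label{lem:properties}
Let $G$ be $(\pi,\beta)$-homogeneous.
\begin{itemize}
\item[$(1)$] The projection of $G$ onto two or more coordinates from pairwise different blocks has $e(G)$ edges and girth more than $\ell$.
\item[$(2)$] If $\ell\ge4$, then any three parts from pairwise different blocks induce a $C_\ell$-free subgraph of $\partial G$.
\item[$(3)$] Let $a\ne a'$ lie in a block $B$, and let $y\in V_z$ with $z\notin B$. Then $M_y=\{e_ae_{a'}:y\in e\in E(G)\}$ is a separated matching in $G_{aa'}$.
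\end{itemize}
\end{lem}
\begin{proof}
For (1), the projection is injective by (H1). A Berge cycle of length at most $\ell$ in it gives one in $G$ with the same core. That cycle is a sunflower, so two of its edges share two vertices from different blocks, contradicting (H1).

For (2), the subgraph is the shadow of a $3$-graph of girth more than $\ell$, by (1). An $\ell$-cycle in it gives a closed walk in the incidence graph that visits each of the $\ell$ vertices exactly once. All hyperedges on the walk then coincide, which is impossible as $\ell>3$.

For (3), $M_y$ is a matching by (H1), and it covers exactly the neighbors of $y$ in $V_a\cup V_{a'}$. Suppose $M_y$ is not separated, and let $P$ be a shortest path in $G_{aa'}$ joining two of its edges. Then $P$ is induced, and its interior avoids $V(M_y)$. So $P$ and $y$ form an induced cycle in $\partial G$ of length at most $k+2\le\ell$. By Lemma~\ref{lem:structure}(1), this is a triangle inside an edge of $G$. Hence $P$ is an edge of $M_y$, a contradiction.
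\end{proof}

\subsection{Counting homogeneous hypergraphs}
If $\pi$ has $j$ blocks, of which $j'$ have at least two elements, define
\[h(\pi)=1+(j-2)\,\frac{\ell-1}{\ell-2}+\frac{j'}{k}.\]
Counting hypergraphs of large girth through their shadows goes back to Balogh and Li~\cite{BL} and Spiro and Verstra\"ete~\cite{SVG}, and the coefficient $\frac{\ell-1}{\ell-2}$ is the one predicted by \cite[Conjecture 2]{SVG}. What matters for us is the last term: a block with several coordinates costs only $1/k$ more than a single coordinate.

\begin{prop}\label{prop:count}
Let $\pi$ have $j\ge2$ blocks, with $\ell\ge4$ or $j=2$, and let $\xi>0$. There are $\beta\ge3$ and $\theta_0,\eta\in(0,1)$ such that the following holds for large $n$. If $m=\theta n^{1+1/k}$ with $n^{-\eta}\le\theta\le\theta_0$, then there are at most $\theta^{-(kh(\pi)+\xi)m}$ $(\pi,\beta)$-homogeneous $r$-graphs with $m$ edges on given parts of size $n$.
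\end{prop}
\begin{proof}
Let $\zeta>0$ be small and $\beta$ large, and put $b=\theta^{-k-\zeta}$. Then take $\theta_0$ and $\eta$ sufficiently small; in particular, $b\ge\beta^\beta$. The implicit constants below depend only on $r$ and $\ell$, so a factor $\beta^{O(m)}$ is at most $b^{O(m/\beta)}$. For each homogeneous $G$ with $m$ edges we record four pieces of data. Each has $b^{O(m/\beta)}$ possible values, given the previous ones.

\emph{Step 1: a graph $\Gamma\supseteq\partial G$ with at most $bm$ edges.} If $k=1$, take the complete $r$-partite graph. If $k\ge2$, each $G_{aa'}$ is $C_{2k}$-free by Lemma~\ref{lem:structure}(1). Apply Theorem~\ref{thm:MS} on $V_a\cup V_{a'}$ with $K=\lceil\theta^{-(k-1)-\zeta/2}\rceil$, which is allowed as $\eta$ and $\theta_0$ are small. There are at most
\[\exp\big(O(\theta^{\zeta/(2k-2)}\log(1/\theta))\,m\big)\le\exp(m)\]
containers, each with $O(\theta^{-k-\zeta/2}m)$ edges. Choose one containing each $G_{aa'}$, and let $\Gamma$ be their union.

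\emph{Step 2: the graphs $G_{aa'}$ for $a,a'$ in the same block.} By (H2), each is a set of at most $m/\beta$ edges of $\Gamma$, so there are at most $(3\beta b)^{m/\beta}$ choices for it.

\emph{Step 3: orientations.} In each block $B$ with $|B|\ge2$, fix two elements $a,a'$ in advance. For each vertex $y$ outside the parts of $B$, let $W_y$ be the set of neighbors of $y$ in $\Gamma$ that lie in $V_a\cup V_{a'}$. By Lemma~\ref{lem:properties}(3), we may apply Lemma~\ref{lem:match} to $Q=G_{aa'}[W_y]$ and the matching $M_y$, with $K=\beta b$. Record the resulting set $F_y$. It determines an oriented graph $\vec Q_{B,y}$ which contains $e_ae_{a'}$ for every edge $e\ni y$ of $G$, and which has out-degrees at most
\[\sigma_1=(\beta b)^{1/k}+1.\]
Since $\sum_y|W_y|\le bm$, the pairs $yx$ with $x\in F_y$ form a set of at most $2m/\beta$ edges of $\Gamma$. So there are $b^{O(m/\beta)}$ choices in this step.

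\emph{Step 4: a graph $\Gamma^*$ with few $j$-cliques.} Call a pair of vertices \emph{crossing} if their parts lie in different blocks. We find a graph $\Gamma^*$ of crossing pairs which contains all crossing edges of $\partial G$ and has at most $bm(3r^3\sigma)^{j-2}$ copies of $K_j$, where
\[\sigma=(\beta b)^{(\ell-1)/(\ell-2)}.\]
If $j=2$, take all crossing edges of $\Gamma$. Suppose $j\ge3$. For each three parts from pairwise different blocks, apply Lemma~\ref{lem:fan} with $L=bm$ to the subgraph of $\Gamma$ they induce. By Lemma~\ref{lem:properties}(2), one of the $b^{O(m/\beta)}$ containers contains the corresponding subgraph of $\partial G$; record it. Let $\Gamma^*$ consist of the crossing edges of $\Gamma$ that belong to the recorded container of every such triple of parts containing them.

Every $X\sub\Gamma^*$ has at most $r^3\sigma e(X)$ triangles. So the edges of $\Gamma^*$ can be ordered such that each forms at most $3r^3\sigma$ triangles with later edges. Counting copies of $K_j$ by their first edge gives the stated bound.

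\emph{Step 5: the data leave few candidates for the edges of $G$.} Let the blocks be $B_1,\dots,B_j$, with $1\in B_1$. Given an edge $e$ of $G$, we pick a vertex $w_i\in e_{B_i}$ for each $i$. There is no choice if $|B_i|=1$. If $i\ge2$ and $|B_i|\ge2$, let $w_i$ be the tail of the pair $e_ae_{a'}$ of that block in $\vec Q_{B_i,e_1}$. Finally, if $|B_1|\ge2$, let $w_1$ be the tail of the corresponding pair in $\vec Q_{B_1,w_2}$. The vertices $w_1,\dots,w_j$ form a clique in $\Gamma^*$.

The pair $e_ae_{a'}$ of a block determines $e$ on the whole block. Indeed, let $a''$ be another element of the block. Any common neighbor of $e_a$ and $e_{a'}$ in $G_{aa''}\cup G_{a'a''}$ forms a triangle with them in $\partial G$. This triangle lies in an edge by Lemma~\ref{lem:structure}(1), so the common neighbor is $e_{a''}$ by (H3).

Thus, given the clique, there are at most $\sigma_1$ choices for $e_{B_1}$ if $|B_1|\ge2$, namely one for each out-neighbor of $w_1$ in $\vec Q_{B_1,w_2}$. Once $e_1$ is known, there are likewise at most $\sigma_1$ choices for each other block with at least two elements. So all edges of $G$ lie in a set, determined by the data, of size at most
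\[bm(3r^3\sigma)^{j-2}\sigma_1^{j'}\le\beta^{O(1)}b^{h(\pi)}m.\]
The number of choices for $G$ is therefore at most
\[b^{O(m/\beta)}\big(3\beta^{O(1)}b^{h(\pi)}\big)^m=\theta^{-(k+\zeta)(h(\pi)+O(1/\beta))m}.\]
This is at most $\theta^{-(kh(\pi)+\xi)m}$ when $\zeta$ is small and $\beta$ is large.
\end{proof}

\subsection{The random host}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first check that $h(\pi)<r-1$ whenever $\pi$ has $2\le j<s$ blocks. If $\ell=3$, then $j=2$ and $h(\pi)\le3<r-1$. If $\ell\ge4$, then $r-j>(r-2)/\lambda$, and $j'\le r-j$ gives
\[r-1-h(\pi)\ge(r-j)\Big(1-\frac1k\Big)-\frac{j-2}{\ell-2}=\frac{\lambda(r-j)-(r-2)}{\ell-2}>0.\]
So we can fix $\kappa$ with $1\le kh(\pi)<\kappa<k(r-1)$ for all these $\pi$. Choose $\beta,\theta_0,\eta$ so that Proposition~\ref{prop:count} gives the bound $\theta^{-\kappa m}$ for each of them, and let $c_0$ be given by Lemma~\ref{lem:homogeneous}.

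Put $\ep=\ep_s(t)$, and note that $\ep\ge t^{-2}$. Fix $\omega=\eta/(4r)$. By Lemma~\ref{lem:clique}, we may assume that $\ep$ is smaller than any given constant. Define
\[\mu=\ep^{-\omega},\qquad n=\lceil\mu t\rceil,\qquad p=\frac{\Del}{2n^{r-1}}=\Theta(\mu^{-(r-1)}),\qquad m_0=(2p)^{1/\kappa}n^{1+1/k}.\]
Since $\mu$ is large and $\mu\le t^{2\omega}$, every $m\in[m_0,2m_0/c_0]$ has the form $\theta n^{1+1/k}$ with $n^{-\eta}\le\theta\le\theta_0$. The ratio $\ex(N,\B{[\ell]}{s})/\binom Ns$ is non-increasing in $N$, so
\begin{equation}\label{eq:m0}
\ex(rn,\B{[\ell]}{s})=O(\mu^s\ep\, t^{1+1/k})=O(\mu^{-r}n^{1+1/k})<m_0.
\end{equation}
Here we used $\ep\le\mu^{-2r}$ and $(2p)^{1/\kappa}=\Omega(\mu^{-(r-1)})$.

Let $H$ be the random $r$-partite $r$-graph with parts of size $n$ in which each possible edge appears independently with probability $p$. Each degree has mean $\Del/2$. By the Chernoff bound, with probability $1-o(1)$ all degrees lie in $[\Del/4,\Del]$, and then $e(H)\ge\Del n/4$.

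Consider $(\pi,\beta)$-homogeneous subgraphs of $H$ with $m\in[m_0,2m_0/c_0]$ edges. There are none for which $\pi$ has at least $s$ blocks, by Lemma~\ref{lem:properties}(1) and \eqref{eq:m0}. Since $\theta^\kappa\ge2p$ throughout this range, the expected number for which $\pi$ has fewer than $s$ blocks is at most
\[r^r\sum_{m}(\theta^{-\kappa}p)^m\le r^r\sum_{m\ge m_0}2^{-m}=o(1).\]
Fix an $H$ that satisfies the degree bounds and has no such subgraph. By Lemma~\ref{lem:homogeneous}, it has no $\BB{[\ell]}{r}$-free subgraph with $\lceil m_0/c_0\rceil$ edges. Therefore
\[\frac{\ex(H,\BB{[\ell]}{r})}{e(H)}=O\Big(\frac{p^{1/\kappa}n^{1/k}}{\Del}\Big)=O\big(\mu^{\frac1k-\frac{r-1}{\kappa}}\big)\,\Del^{-1+\frac{1}{(r-1)k}}.\]
The exponent of $\mu$ is negative because $\kappa<k(r-1)$. As $\mu=\ep^{-\omega}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:short}]
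The $O(\cdot)$ bounds come from cliques. For $\BB{[3]}{r}$ and $\BB{[4]}{3}$ we use Lemma~\ref{lem:clique}. For $\B43$ and $\B53$ we use the bound $\ex(n,\B{\ell}{3})=O(n^{3/2})$ for $\ell\in\{4,5\}$~\cite{BG,GL}. The $o(\cdot)$ bounds follow from Theorem~\ref{thm:upper}, since $\ep_s(t)\le\ep_3(t)\to0$ for $\ell=3$~\cite{RS} and for $\ell=5$~\cite{CFSZ}.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

$\bullet$ We have not decided \eqref{eq:girth} in any new case. By Corollary~\ref{cor:equiv}, deciding \eqref{eq:SV} for $r<\ell$ is the same problem. For $r\ge\ell\ge4$, our argument shows only that \eqref{eq:SV} implies \eqref{eq:girth} in uniformity $s$, which is smaller than $r$.

\begin{prob}
For $r\ge\ell\ge4$, does \eqref{eq:SV} imply \eqref{eq:girth} in uniformity $r$?
\end{prob}

$\bullet$ For $\ell=3$ and $r\ge5$, the quantity $\Del^{1-1/(r-1)}\rho(\Del,\BB{[3]}{r})$ lies between $c\,\ep_r(t)$ and $C\ep_3(t)^c$. It tends to zero, but more slowly than any power of $\Del$. A sharper estimate would have to engage with the Ruzsa--Szemer\'edi problem.

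$\bullet$ Single Berge cycles can behave differently from the families $\BB{[\ell]}{r}$. For example, $\rho(\Del,\B53)$ has order $\Del^{-3/4}$, while $\rho(\Del,\BB{[5]}{3})=o(\Del^{-3/4})$. Our two-sided coloring argument does not extend to longer cycles.

\begin{prob}
Is $\rho(\Del,\B{\ell}{3})\ge\Del^{-5/6-o(1)}$ for $\ell\in\{6,7\}$?
\end{prob}

\end{document}
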